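\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\setenumerate[1]{label={\textup{(\arabic*)}}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\norm[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}

\title[Positive convolution operators]{Ergodicity of positive convolution operators without amenability or normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

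\begin{document}
\begin{abstract}
Let $\lambda_p(\mu)$ be convolution by a positive measure $\mu$ on $L^p(G)$. For $1<p<\infty$ and $\alpha<1$ we construct mean ergodic operators $\lambda_p(\mu)$ whose powers are not $O(n^\alpha)$. This range of $\alpha$ is optimal. We also characterize uniform mean ergodicity of $\lambda_p(\mu)$ on every locally compact group, and show that it is determined by the spectrum alone on a class of groups containing all discrete, compact and solvable groups. The three problems posed by Galindo and Jord\'a on these operators are answered along the way.
\end{abstract}
\maketitle

\section{Introduction}
An operator $T$ on a Banach space is \emph{mean ergodic} if its Ces\`aro means $T_{[n]}=\frac1n\sum_{k=1}^nT^k$ converge strongly, and \emph{uniformly mean ergodic} if they converge in norm. Two implications are classical. On a reflexive space, power boundedness implies mean ergodicity. On any space, uniform mean ergodicity implies that $r(T)\le1$ and that the spectrum does not accumulate at $1$. Neither can be reversed, even for positive operators. Bonilla and M\"uller \cite{BM} gave mean ergodic weighted shifts whose powers grow almost linearly, and Gregosiewicz \cite{Gre} recently found a stochastic matrix $T\ne I$ with spectrum $\{1\}$.

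Galindo and Jord\'a \cite{GJ} studied both converses for the operators $\lambda_p(\mu)f=\mu*f$ on $L^p(G)$, where $G$ is a locally compact group. Let $\mu$ be positive and let $H_\mu$ be the closed subgroup generated by its support. They proved the first converse when $H_\mu$ is amenable \cite[Theorems A and 5.1]{GJ}, and asked whether it holds in general \cite[Problem 1]{GJ}. They proved the second when $G$ is Abelian or, more generally, when $H_\mu$ is amenable and $\lambda_2(\mu)$ is normal \cite[Theorems B and 6.1]{GJ}. With Rodr\'iguez-Arenas \cite{GJR} they later characterized uniform mean ergodicity for $p=1$ without assuming normality. Their criterion asks that $H_\mu$ be compact and $1$ be isolated in the spectrum.

\subsection{Outline and summary of results}
Our first theorem settles the question on the first converse, with the optimal rate of growth.

\begin{theorema}[Section \ref{sec:me}]
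There is a discrete group $G$ with two generators such that, for all $1<p<\infty$, $\alpha<1$ and $\varepsilon>0$, some positive $\mu\in M(G)$ with $\norm\mu\le1+\varepsilon$ has these properties:
\begin{enumerate}
\item $\lambda_p(\mu)$ is mean ergodic.
\item $\limsup_n n^{-\alpha}\norm{\lambda_p(\mu)^n}=\infty$.
\end{enumerate}
\end{theorema}

By a theorem of Arnold \cite{Arn}, recalled in Proposition \ref{upper}, each positive mean ergodic operator on $L^p$ satisfies $\norm{T^n}=O(n^\alpha)$ for some $\alpha<1$. So no single measure can serve for all $\alpha<1$.

Recall that a group is \emph{locally elliptic} if each compact subset lies in a compact open subgroup. We call $\mu$ \emph{spread out} if one of its powers is nonsingular with respect to the Haar measure of $H_\mu$.

\begin{theoremb}[Theorems \ref{ume} and \ref{iso}]
Let $G$ be a locally compact group, let $\mu\in M(G)$ be positive and let $1\le p\le\infty$. Consider the following conditions on $T=\lambda_p(\mu)$:
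\begin{itemize}
\item[(a)] $T$ is uniformly mean ergodic.
\item[(b)] $r(T)\le1$ and $\sigma(T)$ does not accumulate at $1$.
\item[(c)] Either $r(T)<1$, or else $H_\mu$ is compact, $\norm\mu=1$ and $1$ is isolated in $\sigma(T)$.
\end{itemize}
Conditions (a) and (c) are always equivalent. They are equivalent to (b) in each of these cases:
\begin{enumerate}
\item $H_\mu$ has closed normal subgroups $H_1\supseteq\dots\supseteq H_n=\{e\}$ such that $H_1$ is open and each $H_i/H_{i+1}$ is Abelian or locally elliptic.
\item $H_\mu$ is amenable and $\mu$ is spread out.
\end{enumerate}
\end{theoremb}

Nothing is required of the discrete group $H_\mu/H_1$. Case (1) therefore covers \emph{every} positive measure on a discrete group, amenable or not. It also covers every positive measure on a compact, solvable or locally elliptic group, and on a Lie group with amenable identity component (such a component is a compact extension of its solvable radical). The equivalence of (a) and (c) was known for $p=1,\infty$ \cite{GJR} and for probability measures with $H_\mu$ noncompact \cite[Theorem 6.5]{GJ}. The main new point is that (b) implies (a) without normality or amenability. We have not been able to decide whether this implication holds on all locally compact groups.

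Sections \ref{sec:pre} and \ref{sec:gen} contain the tools and the results valid on arbitrary groups. Theorem A is proved in Section \ref{sec:me} and Theorem B is completed in Section \ref{sec:ume}. Section \ref{sec:lim} answers the remaining parts of Problems 1--3 of \cite{GJ}.

\section{Preliminaries}\label{sec:pre}
\subsection{Ergodic operators}
We write $R(z,T)=(z-T)^{-1}$ and $1/p+1/p'=1$. The spectral radius of a positive operator belongs to its spectrum, a fact we use without further mention.

\begin{theorem}\label{basic}
\begin{enumerate}
\item (Dunford \cite{Dun}) $T$ is uniformly mean ergodic if and only if $\norm{T^n}/n\to0$ and $R(\cdot,T)$ has at most a simple pole at $1$.
\item (\'Emilion \cite{Em}, see also \cite{Der}) A positive operator $T$ on $L^p$, $1<p<\infty$, with $\sup_n\norm{T_{[n]}}<\infty$ is mean ergodic.
\end{enumerate}
\end{theorem}

\begin{definition}
An operator $T$ has \emph{property} (I) if $r(T)=1$ and $1$ is an isolated point of $\sigma(T)$. An operator $S$ is \emph{subordinate} to $T$ if $\norm{F(S)}\le\norm{F(T)}$ for all polynomials $F$.
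\end{definition}

Let $\A(T)$ be the closed algebra generated by $I$ and $T$. If $S$ is subordinate to $T$, then $T\mapsto S$ extends to a contractive homomorphism $\A(T)\to\A(S)$. When $T$ has property (I), we fix $\delta>0$ such that $\{0<|z-1|\le\delta\}$ misses $\sigma(T)$, and we let
\[P(T)=\frac1{2\pi i}\int_{|z-1|=\delta}R(z,T)\,dz\]
be the Riesz projection. It is nonzero and $(T-I)P(T)$ is quasinilpotent.

\begin{lemma}\label{sub}
If $T$ has property (I), then $P(T)\in\A(T)$. If $S$ is subordinate to $T$, then the homomorphism $\A(T)\to\A(S)$ maps $R(z,T)$ to $R(z,S)$ for $0<|z-1|\le\delta$, and $P(T)$ to $P(S)$. In particular $S$ has property (I) as soon as $1\in\sigma(S)$.
\end{lemma}
\begin{proof}
The punctured disc is connected and meets $\{|z|>1\}$. Hence it lies in the unbounded component of the resolvent set, where $R(z,T)\in\A(T)$.
\end{proof}

\subsection{Convolution operators}
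We compare convolution operators through the following facts. A superscript indicates the group when necessary.

\begin{theorem}\label{norms}
Let $\nu\in M(G)$ and $1\le p\le\infty$.
\begin{enumerate}
\item $\norm{\lambda_p(\nu)}\le\norm\nu$, with equality for $p=1,\infty$, and $\lambda_p$ is injective.
\item (See \cite[Appendix]{GJ}) If $\nu$ is supported in a closed subgroup $H$, then $\norm{\lambda_p^H(\nu)}=\norm{\lambda_p^G(\nu)}$.
\item (Hulanicki, see \cite{Green}, and Herz \cite{Herz71}) If $G$ is amenable and $\pi$ is a continuous unitary representation, then $\norm{\pi(\nu)}\le\norm{\lambda_2(\nu)}\le\norm{\lambda_p(\nu)}$. In particular $r(\lambda_p(\nu))=\norm\nu$ for $\nu\ge0$.
\item Let $O$ be an open normal amenable subgroup, let $\bar\nu$ be the image of $\nu$ in $G/O$ and let $1<p<\infty$. Then $\norm{\lambda_p^{G/O}(\bar\nu)}\le\norm{\lambda_p^G(\nu)}$, with equality for $\nu\ge0$.
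\end{enumerate}
\end{theorem}
Item (4) is a standard transference statement, proved in the Appendix. We also recall a consequence of strict convexity: if $\mu$ is a probability measure and $\pi$ is unitary, a vector fixed by $\pi(\mu)$ is fixed by $\pi(H_\mu)$.

\subsection{Determinants}\label{ss:det}
Let $\M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. The Fuglede--Kadison determinant is $\det x=\exp\tau(\log|x|)$. It is multiplicative on the algebra of affiliated operators with $\tau(\log^+|x|)<\infty$ \cite[Section 2]{HS}. This algebra contains $L^2(\M)$, and $\det x\le\norm x_2$ by Jensen's inequality.

\section{General results}\label{sec:gen}
\subsection{Fixed points}
The fixed point theorem used in \cite{GJ} requires $\norm\mu\le1$. On nonamenable groups we need a substitute that allows larger mass.

\begin{proposition}\label{fix}
Let $\mu\ge0$ and $1<p<\infty$. If $T=\lambda_p(\mu)$ is mean ergodic with nonzero limit, then $H_\mu$ is compact and $\norm\mu=1$.
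\end{proposition}
\begin{proof}
The limit is a positive projection. So there are nonzero functions $0\le\xi\in L^p$ and $0\le\eta\in L^{p'}$ with $T\xi=\xi$ and $T^*\eta=\eta$. Their right translates are also fixed. After averaging the right translates of $\xi$ against a nonzero, nonnegative function in $C_c(G)$, we may assume $\xi\in C_0(G)$.

Let $f\in L^p\cap C_0$ be fixed by $T$. The function $T|f|-|f|$ is continuous, nonnegative and annihilated by every right translate of $\eta$, so it is zero. If $f(e)=0$, evaluation at $e$ gives $f(g^{-1})=0$ for all $g\in\supp\mu$.

Choose $a$ with $\xi(a)>0$ and apply this to $f(x)=\xi(a)\xi(xb)-\xi(b)\xi(xa)$, with $b\in G$ arbitrary. We get
\[\xi(g^{-1}b)=\frac{\xi(g^{-1}a)}{\xi(a)}\,\xi(b)\qquad(g\in\supp\mu,\ b\in G).\]
Taking $L^p$ norms in $b$ shows that the quotient is $1$. Thus $\xi\in C_0(G)$ is left $H_\mu$-invariant, and $H_\mu$ is compact. Finally $\xi=T\xi=\norm\mu\xi$.
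\end{proof}

\subsection{Uniform mean ergodicity on arbitrary groups}
For $p=1$ the next statement is in \cite{GJR}.

\begin{proposition}\label{compact}
Let $\mu$ be a probability measure with $H_\mu$ compact and let $1\le p\le\infty$. If $T=\lambda_p(\mu)$ has property (I), then $TP(T)=P(T)$ and $T$ is uniformly mean ergodic.
\end{proposition}
\begin{proof}
Put $N=(T-I)P(T)\in\A(T)$. By Theorem \ref{norms}(1),(2) we may assume $G=H_\mu$ and $p<\infty$. On a finite dimensional left invariant subspace, $T$ is a contraction and so has no nontrivial Jordan block at $1$. Hence $N$ vanishes on all such subspaces, and $N=0$ by the Peter--Weyl theorem. Thus $1$ is a simple pole and Theorem \ref{basic}(1) applies.
\end{proof}

\begin{theorem}\label{ume}
In Theorem B, conditions (a) and (c) are equivalent and imply (b).
\end{theorem}
\begin{proof}
By Theorem \ref{basic}(1) and Proposition \ref{compact}, (c) implies (a) and (a) implies (b). Assume (a) and $r(T)=1$. Then $1$ is an isolated eigenvalue, so the limit of $T_{[n]}$ is nonzero. If $1<p<\infty$, Proposition \ref{fix} gives (c). If $p=1,\infty$, the Ces\`aro means of $\mu$ converge in $M(G)$ to a nonzero measure, and we apply Proposition \ref{fix} to $\lambda_2(\mu)$.
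\end{proof}

\section{Positive measures: mean ergodicity}\label{sec:me}
Fix $1<p<\infty$. Matrices in this section act on $\ell^p$ spaces. We first find a family of measures whose operator norms are given exactly by finite matrices. We then realize weighted shifts in this family by small perturbations of a point mass, and finally combine infinitely many such perturbations.

\subsection{A finite dimensional model}
For $q\ge3$ let $\Lambda_q=K_0*K_1$ be the free product of two cyclic groups of order $q$, and let $u_i$ be the uniform probability measure on $K_i$. Put $m_i(i)=1-1/q$ and $m_i(1-i)=1/q$, and define $2\times2$ matrices
\[E_i(j,k)=m_i(j)^{1/p}\,m_i(k)^{1/p'}\qquad(i,j,k\in\{0,1\}).\]
As $q\to\infty$, $E_i$ tends to the projection onto the $i$-th coordinate.

Let $X$ be a disjoint union of cycles $\Z_M$, one for each pair $(M,q)$ with $M\ge1$ and $q\ge3$. Write $q(x)=q$ on the cycle indexed by $(M,q)$. Our group is
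\[\Gamma=\Bigl(\bigoplus_{x\in X}\Lambda_{q(x)}\Bigr)\rtimes\langle a\rangle,\]
where $a$ has infinite order and moves the coordinate $x$ to $x+1$.

Let $Y\subset X$ be a finite union of cycles. We identify $\Omega=\{0,1\}^Y$ with the set of subsets of $Y$. Let $u_{x,i}$ be the measure $u_i$ in the coordinate $x$ of $\Gamma$, and let $E_{x,i}$ be the matrix $E_i$, with $q=q(x)$, acting in the coordinate $x$ of $\ell^p(\Omega)$. Define $U$ on $\ell^p(\Omega)$ by $U\delta_\omega=\delta_{\omega+1}$.

The upper bound in the next lemma is a form of Herz's majorization principle \cite{Herz70}.

\begin{lemma}\label{model}
Let $\nu$ be a noncommutative polynomial with nonnegative coefficients in $\delta_a$ and the $u_{x,i}$, $x\in Y$. Let $A$ be the same polynomial in $U$ and the $E_{x,i}$. Then $\norm{\lambda_p(\nu)}=\norm A$.
\end{lemma}
\begin{proof}
The elements of $\Lambda_q$ are the edges of a $q$-regular tree whose vertices are the cosets $K_ig$. Fix an end of this tree and regard it as lying upwards. Every vertex then has one upper edge and $q-1$ lower edges. Put $\cl(g)=i$ if $g$ is a lower edge of $K_ig$; this holds for exactly one $i$. Each coset $K_ig$ contains $q\,m_i(j)$ elements of class $j$.

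We may work in the subgroup $\Gamma_Y$ of elements $ba^n$ with $b\in\prod_{x\in Y}\Lambda_{q(x)}$. Set $\cl(ba^n)=(\cl(b_x))_{x\in Y}\in\Omega$ and, for $f\in\ell^p(\Gamma_Y)$,
\[\Phi f(\omega)=\norm{f\one_{\{\cl=\omega\}}}_p .\]
Then $\norm{\Phi f}_p=\norm f_p$ and $\Phi(\delta_a*f)=U\Phi f$. Convolution by $u_{x,i}$ changes the class only in the coordinate $x$. Its block from class $k$ to class $j$ is a direct sum of $q\,m_i(j)\times q\,m_i(k)$ matrices with all entries $1/q$, and so has norm $E_i(j,k)$. Hence $\Phi(u_{x,i}*f)\le E_{x,i}\Phi f$. Since $\Phi$ is sublinear and the matrices are nonnegative, $\Phi(\nu*f)\le A\Phi f$. This proves $\norm{\lambda_p(\nu)}\le\norm A$.

For the converse, let $D_1$ be the set of lower edges of the vertex $K_1$, and let $D_{n+1}$ be the set of edges immediately below those of $D_n$. Then $|D_n|=(q-1)^n$, and $D_n$ has class $n\bmod2$. Put $v_n=|D_n|^{-1/p}\one_{D_n}$. If $n\ge2$ and $n\equiv i\pmod 2$, then $D_{n-1}\cup D_n$ is a union of cosets of $K_i$. On the span of $v_{n-1}$ and $v_n$, indexed by their classes, $\lambda_p(u_i)$ acts by the matrix $E_i$. Therefore the isometry
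\[V_R\colon\ell^p(\{0,1\})\to\ell^p(\Lambda_q),\qquad V_R\delta_j=R^{-1/p}\sum_{\substack{1\le n\le2R\\ n\equiv j\ (2)}}v_n,\]
satisfies $\norm{\lambda_p(u_i)V_R-V_RE_i}=O(R^{-1/p})$. Define an isometry $W_R\colon\ell^p(\Omega)\to\ell^p(\Gamma_Y)$ by
\[(W_R\delta_\omega)(ba^n)=R^{-1/p}\one_{[1,R]}(n)\prod_{x\in Y}(V_R\delta_{\omega_x})(b_x).\]
Up to errors $O(R^{-1/p})$, it intertwines $U$ with $\lambda_p(\delta_a)$ and $E_{x,i}$ with $\lambda_p(u_{x,i})$. So $\norm{\lambda_p(\nu)W_R-W_RA}\to0$, and $\norm A\le\norm{\lambda_p(\nu)}$.
\end{proof}
We call $A$ the \emph{model} of $\nu$.

\subsection{Weighted shifts}
The weights below are a dyadic, periodic variant of those in \cite{BM}. Fix $0<\theta<1$. For an integer $J\ge2$ put
\[m=J^2,\qquad\kappa=1/m,\qquad L=2(2^J-1)m,\qquad M=5L.\]
Split $[0,L)\subset\Z_M$ into consecutive intervals $I_0,\dots,I_{J-1},I'_{J-1},\dots,I'_0$ with $|I_j|=|I_j'|=2^jm$. Call the remaining $4L$ points the \emph{damping zone}. Let $\gamma$ equal $2^{\theta/|I_j|}$ on $I_j$, $1$ on each $I'_j$, and $1-\kappa$ on the damping zone. Put
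\[\gamma'(t)=\gamma(L-1-t),\qquad w=\gamma^{1/p'}(\gamma')^{1/p}.\]
On each of the $2J$ intervals $I$, the function $w$ has a constant value $w_I\in[1,1+\kappa]$. Moreover
\begin{equation}\label{prod}
\prod_{0\le t<L}w(t)=2^{\theta J},\qquad(1-\kappa)^{4L}\le4^{-J}.
\end{equation}

\begin{lemma}\label{shift}
The shift $S\delta_t=w(t)\delta_{t+1}$ on $\ell^p(\Z_M)$ satisfies $\sup_n\norm{S_{[n]}}\le C_\theta$, where $C_\theta\ge1$ does not depend on $J$.
\end{lemma}
\begin{proof}
Let $\Pi(x,k)=\prod_{0\le i<k}\gamma(x+i)$ and define $\Pi'$ likewise from $\gamma'$. We claim that
\begin{equation}\label{sum}
\sum_{k=1}^n\Pi'(x,k)\le C_\theta n\qquad(x\in\Z_M,\ n\ge1).
\end{equation}
As $\gamma'\le1$ outside the intervals $I'_j$, it suffices to treat $x\in I'_j$. If $n<2^{j-1}m$, each factor that occurs is at most $2^{1/(2^{j-1}m)}$, so each term is at most $2$. Let $n\ge2^{j-1}m$. The terms up to the end of the first passage through the damping zone have sum at most
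\[\sum_{i=0}^j2^im\,2^{\theta(j-i+1)}+2^{\theta(j+1)}\sum_{k\ge1}(1-\kappa)^k\le\Bigl(\frac2{1-2^{\theta-1}}+2\Bigr)2^jm,\]
and $2^jm\le2n$. All later terms are at most $1$, since a passage through $[0,L)$ gains at most $2^J$ and one through the damping zone contributes at most $4^{-J}$. This proves \eqref{sum}.

By reflection, $\sum_{k=1}^n\Pi(y-k,k)\le C_\theta n$ for all $y$. H\"older's inequality now gives
\[\Bigl|\sum_{k=1}^nS^kf(y)\Bigr|^p\le(C_\theta n)^{p/p'}\sum_{k=1}^n\Pi'(y-k,k)\,|f(y-k)|^p.\]
Sum over $y$ and use \eqref{sum} again.
\end{proof}

We now encode the position of this shift by a subset of $\Z_M$. Each interval will be recognized by a single cylinder set, which keeps the total mass small.

\begin{proposition}\label{block}
For each $J\ge2$ there are $q$ and a polynomial $\nu$ with nonnegative coefficients in the $u_{x,i}$, with $x$ in the cycle $(M,q)$, such that $\nu$ and the model $A$ of $\delta_a*\nu$ satisfy:
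\begin{enumerate}
\item $\norm{\nu-\delta_e}\le6/J$.
\item $\sup_n\norm{A_{[n]}}\le C_\theta+1$.
\item $r(A)=1$ and $\limsup_n\norm{A^n}\le1+1/J$.
\item $\norm{A^L}\ge2^{\theta J}-1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Call $\omega\subset\Z_M$ \emph{short} if there is $t\in\omega$ with $\omega\subset[t,t+2L]$. As $4L<M$, this point $t=t(\omega)$ is unique, and $t(\omega+1)=t(\omega)+1$. For each of our $2J$ intervals $I=[s,s']$ put
\[Z_I=\{\omega: s'\in\omega\subset[s,s+2L]\}.\]
Each $\omega\in Z_I$ is short with $t(\omega)\in I$, so the sets $Z_I$ are disjoint. Also $[t,t+L]\in Z_I$ whenever $t\in I$. Define
\begin{equation}\label{g}
g=(1-\kappa)\one+\kappa\one_{\{\varnothing\}}+\sum_I(w_I-1+\kappa)\one_{Z_I},\qquad B\delta_\omega=g(\omega)\delta_{\omega+1}.
\end{equation}

The matrix $B$ is a direct sum over the rotation orbits in $\Omega$. It fixes $\delta_\varnothing$. The orbit of a short set is identified with $\Z_M$ by $t$, and there $0\le B\le S$, with equality on the orbit of $[0,L]$. On any other orbit $B$ has norm $1-\kappa$. By Lemma \ref{shift} and \eqref{prod},
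\[\sup_n\norm{B_{[n]}}\le C_\theta,\qquad\norm{B^L}\ge2^{\theta J},\qquad r(S)<1.\]
So $1$ is an algebraically simple eigenvalue of $B$, its spectral projection has norm $1$, and all other eigenvalues lie in the open unit disc.

Each of the sets $\{\varnothing\}$ and $Z_I$ is a cylinder: it is defined by prescribing $\omega_x=i_x$ for certain $x$. In the formula for $g$, replace $\one$ by $\delta_e$ and the indicator of each cylinder by the product of the corresponding measures $u_{x,i_x}$ on the cycle $(M,q)$. The resulting positive measure $\nu_q$ satisfies
\[\norm{\nu_q-\delta_e}\le2\kappa+4J\kappa\le5/J.\]
The models $B_q$ of $\delta_a*\nu_q$ act on one fixed finite dimensional space and tend to $B$ as $q\to\infty$. For large $q$, the number $r_q=r(B_q)$ is thus a simple dominant eigenvalue, and $r_q\to1$. Its spectral projection converges to that of $B$. The powers of the complementary part of $B_q/r_q$ decay geometrically, uniformly for large $q$. Hence
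\[\sup_n\norm{(B_q/r_q)^n-B^n}\longrightarrow0.\]
Take $\nu=\nu_q/r_q$ with $q$ large.
\end{proof}

\subsection{Proof of Theorem A}
We may assume $\varepsilon\le1$. Fix $\theta$ with $\max(\alpha,0)<\theta<1$ and put $N_0=1$. Given $N_{k-1}$, choose $J_k$, larger than its predecessors, with
\[(1+6/J_k)^{N_{k-1}}\le1+\varepsilon2^{-k-1}.\]
Let $\nu_k$, $A_k$ and $L_k$ come from Proposition \ref{block}. Then choose $N_k\ge2N_{k-1}$ such that $\norm{A_k^n}\le1+2^{-k}$ for $n\ge N_k$. Since $\norm{A_i}\le\norm{\nu_i}\le1+6/J_i$, these choices ensure that
\begin{equation}\label{scales}
\norm{A_i^n}\le1+2^{-i}\qquad\text{whenever }N_{k-1}<n\le N_k\text{ and }i\ne k.
\end{equation}
The measures $\mu_K=\delta_a*\nu_1*\dots*\nu_K$ converge in $M(\Gamma)$ to a positive measure $\mu$ with $\norm\mu\le1+\varepsilon$. The $\nu_k$ use different cycles, so the model of $\mu_K$ is $T_K=A_1\otimes\dots\otimes A_K$.

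If the matrices $F_n$ are nonnegative and $\norm{F_n'}\le b$, then
\[\Bigl\lVert\sum_nF_n\otimes F'_n\Bigr\rVert\le b\,\Bigl\lVert\sum_nF_n\Bigr\rVert,\]
as one sees by first taking the norm in the second variable. Apply this with $F_n=A_k^n$ if $k\le K$, and with $F_n=1$ if $k>K$. By \eqref{scales} and $\prod_i(1+2^{-i})\le3$,
\[\Bigl\lVert\sum_{N_{k-1}<n\le\min(N,N_k)}T_K^n\Bigr\rVert\le3(C_\theta+1)\min(N,N_k).\]
The numbers $\min(N,N_k)$ with $N_{k-1}<N$ add up to at most $3N$. Hence $\norm{(T_K)_{[N]}}\le2+9(C_\theta+1)$ for all $K$ and $N$. By Lemma \ref{model} the same bound holds for $\lambda_p(\mu_K)$, and in the limit for $\lambda_p(\mu)$. Theorem \ref{basic}(2) shows that $\lambda_p(\mu)$ is mean ergodic.

Since $r(A_i)=1$, all powers of $A_i$ have norm at least $1$. Lemma \ref{model} thus gives
\[\norm{\lambda_p(\mu)^{L_k}}\ge\norm{A_k^{L_k}}\ge2^{\theta J_k}-1,\qquad\text{while}\qquad L_k\le2^{J_k+1}J_k^2.\]
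As $\theta>\alpha$, property (2) follows.

Finally, by the Higman--Neumann--Neumann theorem, the countable group $\Gamma$ embeds in a group $G$ with two generators. By Theorem \ref{norms}(2), all our estimates remain valid on $\ell^p(G)$. \qed

\subsection{Optimality}
The following is due to Arnold \cite[Theorem 1.3]{Arn}. We include a short proof.

\begin{proposition}\label{upper}
If $T$ is a positive operator on $L^p$, $1<p<\infty$, and $\sup_n\norm{T_{[n]}}\le C$, then $\norm{T^n}=O(n^\alpha)$ for some $\alpha<1$.
\end{proposition}
\begin{proof}
Fix $n$ and $f\ge0$, and put $y_k=\sum_{n-k<i\le n}T^if$. For $2k\le n$, positivity gives $ky_k\le\sum_{i=1}^{2k}T^i(y_{2k}-y_k)$, so $\norm{y_k}\le2C\norm{y_{2k}-y_k}$. Therefore
\[\norm{y_{2k}}^p\ge\norm{y_k}^p+\norm{y_{2k}-y_k}^p\ge\bigl(1+(2C)^{-p}\bigr)\norm{y_k}^p.\]
Iterate this $\lfloor\log_2n\rfloor$ times from $y_1=T^nf$, and use $\norm{y_k}\le Cn\norm f$ for $k\le n$.
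\end{proof}

\section{Positive measures: uniform mean ergodicity}\label{sec:ume}
To complete Theorem B we must show that property (I) forces $H_\mu$ to be compact.

\subsection{Discrete groups}
The first step below adapts Kaplansky's argument on traces of idempotents; see \cite{Choi} for related work on convolution operators on $L^p$. The last step is a standard recurrence argument, as in \cite[Section 7]{Woess}.

\begin{theorem}\label{disc}
Let $G$ be discrete, let $\mu\ge0$ satisfy $H_\mu=G$ and let $1<p<\infty$. If $T=\lambda_p(\mu)$ has property (I), then $G$ is finite.
\end{theorem}
\begin{proof}
Let $\M$ be the group von Neumann algebra of $G$ with its canonical trace $\tau$, so that $L^2(\M)=\ell^2(G)$. For $S\in\A(T)$ put $\widehat S=S\delta_e$. Up to reindexing, this function is both a column and a row of $S$. So its $\ell^p$ and $\ell^{p'}$ norms are at most $\norm S$, and $\norm{\widehat S}_2\le\norm S$. The map $S\mapsto\widehat S$ is injective, because $S$ commutes with right translations. It is multiplicative on polynomials in $T$. Since multiplication $L^2(\M)\times L^2(\M)\to L^1(\M)$ is continuous, it is a homomorphism of $\A(T)$ into the algebra of operators affiliated with $\M$.

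\emph{1. The Green function.} Let $P=P(T)$ and let $Q\in\M$ be the range projection of the nonzero idempotent $\widehat P$. Then $Q\widehat P=\widehat P$ and $\widehat PQ=Q$, whence $\tau(\widehat P)=\tau(Q)>0$.

Next, $(\det\widehat S)^n\le\norm{S^n}$, so $\det\widehat S\le r(S)$ on $\A(T)$. Let $N\in\A(T)$ be quasinilpotent and let $S=\exp(zN)$, $z\in\C$. Both $S$ and $S^{-1}$ have spectral radius $1$, so $\det\widehat S=1$ and
\[1\le\norm{\widehat S}_2^2=1+2\operatorname{Re}\bigl(z\tau(\widehat N)\bigr)+O(|z|^2).\]
This forces $\tau(\widehat N)=0$.

For $0<t<1$ let $g_t=\sum_{n\ge0}t^n\mu^n=(I-tT)^{-1}\delta_e$, a bounded function on $G$. The operator $(I-tT)^{-1}P-(1-t)^{-1}P$ is quasinilpotent, and $(I-tT)^{-1}(I-P)$ stays bounded as $t\to1$. Hence
\begin{equation}\label{green}
g_t(e)=\frac{\tau(Q)}{1-t}+O(1).
\end{equation}

\emph{2. Irreducibility.} Suppose that $s\in\supp\mu$ and that $s^{-1}$ is not in the monoid generated by $\supp\mu$. Then no product of elements of $\supp\mu$ involving $s$ equals $e$. So the Green function $g'_t$ of $\mu-\mu(s)\delta_s$ satisfies $g_t'(e)=g_t(e)$. Grouping words by the number of occurrences of $s$ gives
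\[g_t(s^k)\ge g_t(e)^{k+1}(t\mu(s))^k\qquad(k\ge0).\]
As $g_t$ is bounded, $t\mu(s)g_t(e)\le1$, contrary to \eqref{green}. Thus $\supp\mu$ generates $G$ as a monoid.

\emph{3. Recurrence.} We have $t\,g_t*\mu\le g_t$. By irreducibility, for each $x$ the ratio $g_t(x)/g_t(e)$ stays bounded away from $0$ and $\infty$ as $t\to1$. Since $G$ is countable, these ratios converge along a sequence to a function $h>0$, and $h*\mu\le h$ by Fatou's lemma. The kernel
\[k(x,y)=h(y)\mu(y^{-1}x)/h(x)\]
is substochastic and irreducible, and $k^n(e,e)=\mu^n(e)$. By \eqref{green} it is stochastic and positive recurrent. For $b\in G$, the positive function $x\mapsto h(bx)/h(x)$ is superharmonic for $k$, hence constant. So $h$ is multiplicative and $k(x,y)$ depends only on $y^{-1}x$. Counting measure is then invariant for $k$. Invariant measures of an irreducible positive recurrent chain are finite, so $G$ is finite.
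\end{proof}

\subsection{Amenable groups}
Throughout this subsection we assume:
\begin{itemize}
\item[$(*)$] $G$ is amenable, $\mu$ is a probability measure with $H_\mu=G$, and $T=\lambda_2(\mu)$ has property (I).
\end{itemize}
By Theorem \ref{norms}(3), $\pi(\mu)$ is subordinate to $T$ for every unitary representation $\pi$. In particular, by Lemma \ref{sub}, condition $(*)$ passes to quotients of $G$.

\begin{lemma}\label{real}
If $N$ is a closed normal subgroup with $K=G/N$ compact, then every continuous homomorphism $\chi\colon N\to\R$ is zero.
\end{lemma}
\begin{proof}
Choose $\beta\in C_c(G)$, $\beta\ge0$, with $\int_N\beta(xn)\,dn=1$ for all $x$. The continuous function $b(x)=-\int_N\beta(xn)\chi(n)\,dn$ satisfies $b(xn)=b(x)+\chi(n)$. For $s\in\R$,
\[\pi_s(g)f(xN)=\exp\bigl(is(b(x)-b(g^{-1}x))\bigr)f(g^{-1}xN)\]
defines a unitary representation on $L^2(K)$. As $K$ is compact, $s\mapsto\pi_s(\mu)$ is norm continuous. By Lemma \ref{sub}, so is $s\mapsto P_s=P(\pi_s(\mu))$.

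By Proposition \ref{compact}, the range of $P_0$ consists of the vectors fixed by $\pi_0(\mu)$, that is, of the constants. Hence every $P_s$ has rank one. So $\pi_s(\mu)$ fixes some $f\ne0$, which is then $G$-invariant. An element $n\in N$ acts as multiplication by the continuous function $xN\mapsto\exp(is\chi(x^{-1}nx))$. Taking $xN$ in the essential support of $f$, we get $\exp(is\chi)=1$ on $N$. This holds for all $s$, so $\chi=0$.
\end{proof}

\begin{proposition}\label{spread}
If $\mu$ is spread out, then $G$ is compact.
\end{proposition}
\begin{proof}
By Lemma \ref{real} with $N=G$, the group is unimodular. Its von Neumann algebra $\M$ thus carries the Plancherel trace $\tau$, with $\tau(\lambda_2(f)^*\lambda_2(f))=\norm f_2^2$ for $f\in C_c(G)$.

Let $P=P(T)$ and $S=(I+(T-I)P)^{-1}\in\A(T)$. Then $r(S)=1$ and $P=T^nS^nP$ for all $n$. The mass of the singular part of $\mu^n$ decays geometrically, and $C_r^*(G)\A(T)\subset C^*_r(G)$. It follows that $P\in C_r^*(G)$. Choose $f\in C_c(G)$ with $\norm{P-\lambda_2(f)}\le1/2$. The range projection $Q\in\M$ of $P$ satisfies $Q\le4Q\lambda_2(f)^*\lambda_2(f)Q$, so $\tau(Q)<\infty$.

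In the finite algebra $Q\M Q$, the contraction $x=TQ$ has spectrum $\{1\}$. The determinant is at most the spectral radius, for both $x$ and $x^{-1}$, so $\det x=1$. Since $|x|\le Q$ and $\tau$ is faithful, $|x|=Q$. Thus $x$ is a unitary with spectrum $\{1\}$, and $x=Q$. So $L^2(G)$ has a nonzero invariant vector, and $G$ is compact.
\end{proof}

For singular measures the projection $Q$ may have infinite trace. On locally elliptic groups we use finite approximations instead.

\begin{proposition}\label{ell}
If $G$ is locally elliptic, then $G$ is compact.
\end{proposition}
\begin{proof}
Suppose not. Let $C=\max_{|z-1|=\delta}\norm{R(z,T)}$. Choose a compact open subgroup $K_0$ such that $\epsilon=1-\mu(K_0)$ is at most $\min(\delta,(16C)^{-2})$. Note that $\epsilon>0$, because $H_\mu=G$.

Let $K\supset K_0$ be a compact open subgroup with $\mu(K)$ close enough to $1$. Then $\lambda_2(\mu|_K)$ has no spectrum in the annulus $\epsilon/4\le|z-1|\le\delta$, and its resolvent is bounded by $2C$ on $|z-1|=\delta$. Let $F$ be the finite quotient of $K$ by the intersection of the $K$-conjugates of $K_0$. Let $F_0$ and $\nu$ be the images of $K_0$ and $\mu|_K$ in $F$. Then $\nu(F_0)=1-\epsilon$ and $\nu(F\setminus F_0)\le\epsilon$.

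The operator $S=\lambda_2^F(\nu)$ is a direct summand of $\lambda_2(\mu|_K)$ and has the eigenvalue $\mu(K)$. So its Riesz projection $P$ for the disc $|z-1|<\delta$ is nonzero. Write the range projection of $P$ as $Q=\lambda_2^F(\psi)$. Since $(I-Q)P=0$,
\[I-Q=(I-Q)(I-P),\qquad I-P=\Bigl(\frac1{2\pi i}\int_{|z-1|=\delta}\frac{R(z,S)}{z-1}\,dz\Bigr)(I-S).\]
These are identities in $C^*(F)$. For any unitary representation $\pi$ of $F$ and any unit vector $\zeta$ they give
\begin{equation}\label{poinc}
1-\langle\pi(\psi)\zeta,\zeta\rangle\le4C^2\norm{\zeta-\pi(\nu)\zeta}^2\le8C^2\,|1-\langle\pi(\nu)\zeta,\zeta\rangle|.
\end{equation}

Put $\xi=\psi/\norm\psi_2$ and note that $\norm\psi_2^2=\psi(e)$. The matrix coefficient of $\xi$ is
\[\phi(g)=\langle\delta_g*\xi,\xi\rangle=\frac{\operatorname{tr}(\lambda_2^F(\delta_g)Q)}{\operatorname{tr}Q}=\frac{\overline{\psi(g)}}{\psi(e)}.\]
Thus $\sum_F\nu\phi$ is the mean of the eigenvalues of $S$ on the range of $P$, and
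\begin{equation}\label{mean}
\Bigl|1-\sum_F\nu\phi\Bigr|\le\epsilon/4.
\end{equation}

Now take $\zeta=\xi\otimes\delta_{F_0}\in\ell^2(F)\otimes\ell^2(F/F_0)$, whose matrix coefficient is $\phi\one_{F_0}$. We have $|1-\langle\pi(\nu)\zeta,\zeta\rangle|\le2\epsilon$ and
\[\langle\pi(\psi)\zeta,\zeta\rangle=\sum_{F_0}\psi\phi=\norm{\xi\one_{F_0}}_2^2.\]
By \eqref{poinc}, $\norm{\xi\one_{F\setminus F_0}}_2^2\le16C^2\epsilon\le1/16$. If $g\notin F_0$, then $gF_0\cap F_0=\varnothing$ and so $|\phi(g)|\le2\norm{\xi\one_{F\setminus F_0}}_2\le1/2$. Hence $|\sum_F\nu\phi|\le1-\epsilon/2$, which contradicts \eqref{mean}.
\end{proof}

\subsection{The spectral criterion}
\begin{theorem}\label{iso}
In cases (1) and (2) of Theorem B, condition (b) implies condition (c).
\end{theorem}
\begin{proof}
We may assume $r(T)=1$, so that $T$ has property (I). It suffices to show that $H_\mu$ is compact, for then $\norm\mu=1$ by Theorem \ref{norms}(2),(3).

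If $p=1,\infty$, then $\lambda_2(\mu)$ is subordinate to $T$, and the homomorphism $\A(T)\to\A(\lambda_2(\mu))$ is injective by Theorem \ref{norms}(1). The image of $P(T)$ is therefore nonzero, and $\lambda_2(\mu)$ has property (I). So we may assume $1<p<\infty$. By Theorem \ref{norms}(2) we may also assume $G=H_\mu$.

In case (1) the subgroup $H_1$ is amenable. By Theorem \ref{norms}(4) and Lemma \ref{sub}, convolution by the image of $\mu$ on $\ell^p(G/H_1)$ has property (I). Theorem \ref{disc} shows that $G/H_1$ is finite. Hence $G$ is amenable in both cases, and $(*)$ holds by Theorem \ref{norms}(3). Proposition \ref{spread} now settles case (2).

In case (1), suppose that $G$ is not compact, and let $i$ be the largest index with $G/H_i$ compact. The group $G'=G/H_{i+1}$ is noncompact and satisfies $(*)$. Its normal subgroup $N=H_i/H_{i+1}$ is cocompact.

We claim that $N$ is locally elliptic. Otherwise it is Abelian and has an open subgroup $\R^j\times\Z^k\times K$ with $K$ compact and $j+k>0$. This subgroup has a nonzero continuous homomorphism to $\R$, which extends to $N$ because $\R$ is divisible. That contradicts Lemma \ref{real}.

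Local ellipticity is preserved by extensions \cite[Section 4.D]{CH}, so $G'$ is locally elliptic. This contradicts Proposition \ref{ell}.
\end{proof}

\section{Limits of the results}\label{sec:lim}
\subsection{Positive measures of large mass}
Problem 2 of \cite{GJ} asks for a positive measure with $\norm\mu>1$ and $r(\lambda_2(\mu))=1$ such that $\lambda_2(\mu)$ is mean ergodic, and whether it can be uniformly mean ergodic. On the free group $F(x,y)$, take
\[\mu=\tfrac1{2\sqrt3}(\delta_x+\delta_{x^{-1}}+\delta_y+\delta_{y^{-1}}).\]
By Kesten's formula $\lambda_2(\mu)$ is self-adjoint of norm $1$, so the first question has a positive answer. Theorem \ref{ume} answers the second in the negative, for every group and every $p$.

\subsection{Nonpositive measures}
Problem 1 of \cite{GJ} also asks about nonpositive measures on amenable groups. Problem 3 asks for a measure whose Ces\`aro means converge vaguely, although $\lambda_p(\mu)$ is not mean ergodic. Both are answered by transplanting to a group the triangular operator matrices of \cite{Der,TZ}.

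Let $G=\Z\times S_3$. We write convolution as a product, let $z$ be the point mass at the generator of $\Z$, and fix $u\in\C[S_3]$ with $u\ne0=u^2$.

\begin{example}
Let $h=(2+z+z^{-1})/4$ and $\mu=-h-(z-1)u$. For every $1\le p\le\infty$, $\lambda_p(\mu)$ is uniformly mean ergodic and not power bounded.
\end{example}
\begin{proof}
We have $(-\mu)^n=h^n+nh^{n-1}(z-1)u$. By unimodality, the $\ell^1$ norm of $h^{n-1}(z-1)$ is $2\max h^{n-1}=O(n^{-1/2})$. The supremum of its Fourier transform is at least $cn^{-1/2}$. So $\norm{\lambda_p(\mu)^n}$ has exact order $\sqrt n$. As $(z-1)u$ is nilpotent and commutes with $h$, the spectrum of $\mu$ is $[-1,0]$. Now apply Theorem \ref{basic}(1).
\end{proof}

\begin{example}
Let $\mu=z+(z-1)u$. Then $\mu_{[n]}\to0$ vaguely, but $\lambda_p(\mu)$ is not mean ergodic for any $p$.
\end{example}
\begin{proof}
Here $\mu^n=z^n+n(z^n-z^{n-1})u$, so $\norm{\mu^n*\delta_e}_p/n$ does not tend to $0$. On the other hand, the sequence
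\[\mu_{[n]}=z_{[n]}+(z^n-z^{-1}z_{[n]})u\]
is bounded in $M(G)$ and tends to $0$ pointwise.
\end{proof}

\section{Open questions}
Theorem B leaves out, for instance, general measures on $SL_2(\R)$ and measures that are not spread out on general amenable groups. In view of \cite{Gre}, positivity alone cannot settle the following question.

\textbf{Problem 1.} Does (b) imply (a) in Theorem B on every locally compact group?

The measures of Theorem A have infinite support, and their construction uses infinitely many commuting nonamenable subgroups.

\textbf{Problem 2.} Let $\mu\ge0$ and let $\lambda_p(\mu)$ be mean ergodic. Must it be power bounded if $\mu$ has finite support, or if $G$ is a free group?

\section*{Appendix. Passing to a discrete quotient}
We prove Theorem \ref{norms}(4). Put $D=G/O$ and choose a section $s\colon D\to G$. Each unit vector $v\in L^p(O)$ gives an isometry $V\colon\ell^p(D)\to L^p(G)$, defined by $V\phi(s(d)o)=\phi(d)v(o)$. For $g\in G$ with image $\bar g\in D$,
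\[(\delta_g*V\phi)(s(\bar gd)o)=\phi(d)\,v(c^{-1}o),\qquad c=s(\bar gd)^{-1}g\,s(d)\in O.\]
If $\phi$ has finite support and $g$ ranges over a compact set, the relevant elements $c$ stay in a compact subset of $O$. By Reiter's condition \cite{Green}, $v$ can be chosen almost invariant under that subset. Since $\nu$ is a finite regular measure, $\norm{\nu*V\phi-V(\bar\nu*\phi)}_p$ can thus be made arbitrarily small. This gives $\norm{\lambda_p^D(\bar\nu)}\le\norm{\lambda_p^G(\nu)}$.

If $\nu\ge0$, put $\Phi f(d)=\norm{f\one_{s(d)O}}_p$. Then $\norm{\Phi f}_p=\norm f_p$, and Minkowski's inequality gives $\Phi(\nu*f)\le\bar\nu*\Phi f$. The reverse inequality follows. \qed

\end{document}
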